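# Stripe and zigzag order of Bose-Bose mixtures on a triangular lattice: a sharp threshold at strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two species of bosons with strongly asymmetric hopping on a triangular lattice at total filling one. For the full Bose-Hubbard model, with both species mobile and no occupation cutoff, we prove long-range stripe order in the ground state at small $t_a/U$ whenever $t_b\le\lambda t_a^3/U^2$ with $\lambda<\lambda_c$. The constant $\lambda_c$ is given by a variational formula for a quantum dimer model. It is sharp: above it, the density of stripe defects stays positive as $t_a/U\to0$. At intra-species repulsion $V_a=48U$ we obtain $2.65<\lambda_c<5.52$. The stripes are straight for $V_a/U>(\sqrt{37}-1)/2$, and a zigzag phase appears below this value. Both phases carry a charge-density wave of leading amplitude $4t_a^2/U^2$.

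## I. Introduction

The triangular Ising antiferromagnet has exponentially many ground states [1], so very weak interactions can decide how it orders. Triangular optical lattices [2] give access to this problem, because a two-component Mott insulator acts as a magnet with tunable Ising anisotropy [3].

He, Li, Altman and Hofstetter [4] studied such a mixture with bosonic dynamical mean field theory (BDMFT). For very unequal hopping they found a stripe spin-density wave (SDW), accompanied by a weak charge-density wave (CDW). They explained the stripes through the work of Gruber, Macris, Messager and Ueltschi [5], which treats one immobile species and one hard-core species rigorously. Related triangular mixtures have since been studied numerically [6].

Quantum Pirogov-Sinai theory [7] and local unitary transformations [8] extend results of this type to a sufficiently small hopping of the heavy species; see also Ref. [9]. They require the quantum terms to be small compared with the classical energy that selects the order, so they cannot reach the point where the two compete. Yarotsky [10] allows relatively bounded perturbations that are not small, but assumes a single reference ground state.

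Here we establish the stripe SDW up to the asymptotically exact point at which exchange processes create a finite density of defects. We keep the intra-species interactions finite, which also reveals a zigzag SDW absent from the hard-core limit. The main step converts a comparison of energy densities in a dimer model into an operator inequality, strong enough for a contour expansion in which the exchange is not small.

Section II defines the model and the threshold. Section III states and proves the results, and Sec. IV concludes.

## II. Model and method

We consider

$$
H=-\sum_{\langle ij\rangle}(t_a a_i^\dagger a_j+t_b b_i^\dagger b_j+\mathrm{h.c.})+U\sum_i n_{ai}n_{bi}+\frac12\sum_{i,\alpha}V_\alpha n_{\alpha i}(n_{\alpha i}-1) \tag{1}
$$

on a periodic triangular lattice of $N=L^2$ sites, where $L$ is a power of two. We fix $N_a=N_b=N/2$. For positive hopping the ground state is unique by the Perron-Frobenius theorem. We use the notation

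$$
U=1,\quad t_a=t,\quad t_b=\lambda t^3,\quad u=1/V_a,\quad n_i=n_{ai}+n_{bi},\quad s_i=n_{ai}-n_{bi},\quad M=\sum_i s_i .
$$

The repulsion $V_b>0$ is arbitrary but fixed. With $V_*=(\sqrt{37}-1)/2\approx2.54$, we distinguish two regimes:

$$
\text{(S)}\quad V_a>V_*,\qquad\qquad \text{(Z)}\quad 2.05\le V_a<V_* .
$$

**Spin configurations.** A singly occupied site is called $A$ if $s=1$ and $B$ if $s=-1$. Let $F$ count the monochromatic triangles. Spin configurations with $F=0$ are called *admissible*. They are the Ising ground states, and correspond to dimer coverings of the honeycomb lattice.

Let $k_j$ be the number of like neighbors of site $j$. Let $q_j$ be the number of triples of consecutive neighbors that are all unlike $j$. Admissible configurations have five types of site:

| type | 0 | 1 | 2m | 2p | 3 |
|---|---|---|---|---|---|
| $k_j$ | 0 | 1 | 2 | 2 | 3 |
| $q_j$ | 6 | 3 | 1 | 0 | 0 |

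The two like bonds form an angle of $120^\circ$ in type 2m and $180^\circ$ in type 2p. We write $p_j$ for the indicator of type 2p, and $\mathcal N_0,\dots,\mathcal N_3$ for the numbers of sites of each type.

**Effective model.** Define

$$
\kappa_+=2-6u^3,\quad \kappa_-=\frac{2(1-2u)(1+u)}{1+2u},\quad \kappa=\kappa_++\kappa_-,\quad r=2+2u-18u^2 . \tag{2}
$$

In both regimes $\kappa_+\ge\kappa_->0$. In (S) we have $r>0$. In (Z) we have $r<0<\kappa+r$, since $\kappa+r$ decreases with $u$ there and exceeds $0.03$ at $V_a=2.05$. Hence every term of

$$
W=\begin{cases}\displaystyle\sum_j\big[\kappa_{s_j}(k_j-2)^2+r\,q_j\big]&\text{in (S)},\\[2mm]
\displaystyle\sum_j\frac{\kappa_{s_j}}{\kappa}\big[(\kappa+r)(k_j-2)^2-2r\,p_j\big]&\text{in (Z)}\end{cases} \tag{3}
$$

is nonnegative.

Let $T=\sum_{\langle ij\rangle}T_{ij}$. The operator $T_{ij}$ exchanges opposite spins at $i,j$ with amplitude one if no triangle containing $i$ or $j$ is monochromatic before or after the move, and vanishes otherwise. This is the double-hexagon resonance of Refs. [11]. Local spin operators are set to zero when a site in their support is not singly occupied. The threshold is

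$$
\lambda_c=\inf_\omega\frac{\omega(W)}{2\,\omega(T)} . \tag{4}
$$

The infimum runs over translation-invariant spin-1/2 states of the infinite lattice with $\omega(F)=\omega(M)=0$ and $\omega(T)>0$. Expectations are taken per site.

**Patterns and defects.** A *pattern* is an admissible configuration with $W=0$. In (S) all its sites have type 2p. Like bonds then form parallel straight lines, which gives six stripe patterns.

In (Z) all its sites have type 2m, so like bonds form curves that turn by $\pm60^\circ$ at every site. Two successive equal turns would give the site inside the bend four consecutive unlike neighbors, which type 2m excludes. Each curve is therefore a zigzag, and it forces the adjacent curves. This gives twelve patterns.

In each regime the patterns are related by lattice symmetries. They have zero magnetization and period dividing four, and each is determined by its restriction to one site and its six neighbors. A point reflection maps each pattern to one of its translates.

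A site is *regular* if the configuration within distance two agrees with a pattern, and is a *defect* otherwise. Regular sites at distance at most two carry the same pattern. Let $D$ count the defects. By compactness, every defect of a spin configuration lies within a bounded distance of a nonzero term of $W+F$. Thus

$$
D\le C(W+F). \tag{5}
$$

Constants $C,c>0$ are independent of $t$ and $L$.

We first reduce (1) to $W-2\lambda T$ with a controlled remainder. We then show that defects cost energy for every $\lambda<\lambda_c$, and finally deduce order from a space-time contour expansion.

## III. Results

Let $\Pi_{ij}$ project on the configurations in which $i$ and $j$ are regular and carry the same pattern. Write $\overline{g_ig_j}$ for the average of $g_ig_j$ over the patterns $g$. This is a nonzero periodic function of the separation.

**Theorem.** *Fix $V_b>0$, and fix $V_a$ in (S) or (Z). Then $0<\lambda_c<\infty$, and the ground state of (1) has the following properties.*

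*(a) Let $\lambda_0<\lambda_c$ and $\epsilon>0$. For all sufficiently small $t$, all $0<\lambda\le\lambda_0$ and all sufficiently large $L$,*

$$
\langle\Pi_{ij}\rangle\ge1-\epsilon\qquad\text{for all } i,j. \tag{6}
$$

*For $i,j$ farther apart than a fixed distance, each of*

$$
\langle s_is_j\rangle,\qquad -\frac{\langle(n_i-1)s_j\rangle}{4t^2},\qquad \frac{\langle(n_i-1)(n_j-1)\rangle}{16t^4} \tag{7}
$$

*lies within $\epsilon$ of $\overline{g_ig_j}$.*

*(b) Let $\lambda>\lambda_c$. There is $\delta>0$ such that, for every sufficiently small $t$ and all sufficiently large $L$, each site has type 3 with probability at least $\delta$. In particular, $\langle\Pi_{ij}\rangle\le1-\delta$.*

*(c) In regime (S),*

$$
r+\frac{\kappa_-}{3}\;\le\;\lambda_c\;\le\;\frac\pi8\,(5r+\kappa). \tag{8}
$$

The bounds (8) tend to $8/3$ and $7\pi/4$ as $V_a\to\infty$. At the value $V_a=48$ used in Ref. [4], they give $2.65<\lambda_c<5.52$. The stripe example in Fig. 2 of that paper has $\lambda\approx12$ at $t\approx0.08$. Our asymptotic result does not contradict it, but shows that saturated stripes cannot persist at this $\lambda$ as $t\to0$.

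### A. Origin of the two spin-density waves

On our particle-number sector, write $H=H_0+tK_a+\lambda t^3K_b$. Here $H_0$ is the interaction minus $\frac\gamma2\sum_i(n_i-1)$, with $\gamma=\min(1,V_a,V_b)$. Its on-site terms vanish at $n_i=1$ and are at least $\frac\gamma2(n_i-1)^2$. Let $P$ project on single occupancy, and put $\mathcal R=(1-P)H_0^{-1}$.

#### 1. Fourth-order energy

At $\lambda=0$ the positions of the $b$ atoms are conserved, so nondegenerate perturbation theory applies to each spin configuration.

Call an energy *inessential* if it is a combination of a constant, $M$, and bounded local terms that vanish away from monochromatic triangles. Since $\sum_{\langle ij\rangle}s_is_j=2F-N$, all site and bond energies are inessential.

The second-order bond energies are $-4u,-1,0$ for $AA,AB,BB$. Their sum is $(1-2u)F$, up to a constant and a multiple of $M$. Third-order terms live on triangles. They are inessential, because on $AAB$ and $ABB$ they are an affine function of the total spin.

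The fourth-order coefficient is

$$
-\sum_{m\ne s}\frac{c_m^2}{E_m}+\langle K_a\mathcal RK_a\rangle_s\langle K_a\mathcal R^2K_a\rangle_s,\qquad c_m=\langle m|K_a\mathcal RK_a|s\rangle . \tag{9}
$$

Disconnected contributions cancel. Apart from single bonds, there remain two-bond paths with each bond used twice, and rings around a rhombus.

The tables list the intermediate states by their $a$ occupations. For paths, the middle letter is the shared site.

| path | states $m$: $(c_m,E_m)$ | last term of (9) | weight $w$ |
|---|---|---|---|
| $BBB$ | none | $0$ | $0$ |
| $ABB$ | $001$: $(1,1)$ | $0$ | $-1$ |
| $ABA$ | $020$: $(2\sqrt2,\,2+1/u)$; $200,002$: $(\sqrt2,\,1/u)$ | $2$ | $2-4u-\frac{8u}{1+2u}$ |
| $BAB$ | none | $2$ | $2$ |
| $AAB$ | $011$: $(1+2u,\,1)$ | $4u+4u^2$ | $-1$ |
| $AAA$ | $030$: $(2\sqrt6u,\,3/u)$; $012,210$: $(3\sqrt2u,\,1/u)$ | $32u^3$ | $-12u^3$ |

On a ring, a state reached through complementary pairs of bonds, with amplitudes $c$ and $c'$, contributes $-2cc'/E_m$.

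| ring | states $m$: $(cc',E_m)$ | weight $w$ |
|---|---|---|
| $ABBB$ | $0010$: $(1,1)$ | $-2$ |
| $AABB$ | $0110,1001$: $(1+2u,\,1)$ | $-4-8u$ |
| $AAAB$ | $0120,2100$: $(6u,\,1/u)$; $1011$: $((1+2u)^2,\,1)$; $0201$: $(2(1+u)^2,\,1+1/u)$ | $-2-12u-36u^2$ |

The sum over paths centered at $j$ is quadratic in $k_j$. Its leading coefficient is

$$
\tfrac12(w_{AAA}-2w_{AAB}+w_{BAB})=\kappa_+\qquad\text{or}\qquad \tfrac12(w_{BBB}-2w_{ABB}+w_{ABA})=\kappa_- .
$$

The lower powers of $k_j$ give bond and site energies. The paths therefore contribute $\sum_j\kappa_{s_j}(k_j-2)^2$.

Now take a rhombus without a monochromatic triangle. The ring $ABAB$ occurs exactly when the short diagonal is a like bond, so its weight is inessential. The indicators of $AAAB$ and $ABBB$ differ by half the total spin, which is also inessential. These two rings are counted by $q_j$ at their minority site. The rings thus contribute $\sum_jr_{s_j}q_j$ for any $r_\pm$ with

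$$
\tfrac12(r_++r_-)=\tfrac12(w_{AAAB}+w_{ABBB})-w_{AABB}=r .
$$

In (S), take $r_\pm=r$. In (Z), take $r_\pm=2r\kappa_\pm/\kappa$ and use

$$
q_j=1-\tfrac32(k_j-2)+\tfrac12(k_j-2)^2-p_j ,
$$

which holds for all five types. In both cases the fourth-order energy equals $W$ up to inessential terms.

The zigzag phase thus comes from the Bose enhancement of the $AAAB$ ring, which reverses the sign of $r$. At $u=0$ our result agrees, up to inessential terms, with Eq. (2.29) of Ref. [5], whose $U$ is half of ours.

#### 2. Control of the remainder

Let $|O|$ denote the matrix of absolute values of $O$ in the occupation basis. Put $G=t^{-4}H_0+t^{-2}F$, and let $G_x$ be the part of $G$ within a fixed, sufficiently large distance of $x$.

**Lemma 1.** *For bounded $\lambda$ and small $t$ there is a number-conserving unitary $\mathcal U$ such that, on our sector,*

$$
\tilde H:=t^{-4}\,\mathcal U^\dagger H\,\mathcal U-\mathrm{const}=H_{\rm cl}-2\lambda T+\sum_xv_x,\qquad H_{\rm cl}=t^{-4}H_0+(1-2u)t^{-2}F+W . \tag{10}
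$$

*The unitary consists of boundedly many layers of local gates $1+O(t)$. The $v_x$ are real symmetric, number conserving and of bounded range, and they satisfy the quadratic-form bound*

$$
|v_x|\le Ct\,(1+G_x). \tag{11}
$$

*The gates and the $v_x$ do not depend on $L$, and are periodic with period a power of two.*

*Proof.* We use a finite-depth version of the method of Refs. [8]. A subscript $X$ on $P$, $\mathcal R$ or $H_0$ denotes the same operator defined on the set $X$ alone. For a local term $O_X$ of order $t^k$, set

$$
S_X=P_XO_X\mathcal R_X-\mathcal R_XO_XP_X .
$$

Then $O_X+[H_0,S_X]$ commutes with $P_X$. Conjugate by the gates $e^{t^kS_X}$, arranged periodically in layers of disjoint supports. Their ordering affects only higher orders. Do this successively for $k=1,2,3,4$.

Each $S_X$ vanishes unless $X$ holds exactly $|X|$ particles, so it is a finite matrix. Each term of $H$ meets boundedly many gates. Consider a Taylor coefficient of a conjugated term, or its fifth-order remainder divided by $t^5$. It has a bounded support $X$ and conserves the particle number $n_X$. It has boundedly many entries per row, each at most $C(1+n_X)^2$. Its matrix of absolute values is therefore bounded by $C(1+H_{0,X})$.

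It follows that the remainders satisfy (11). So do the blocks $(1-P_X)O_X(1-P_X)$ of orders $k\ge1$, which contribute at most $Ct^{k-4}H_{0,X}$.

The remaining blocks define a spin Hamiltonian through the power-series identity $H\mathcal UP=\mathcal UPH_{\rm eff}+O(t^5)$. Its $\lambda$-independent part was computed above. The order-$t$ term of $\mathcal UP$ is $-\mathcal RK_aP$, and its first $\lambda$-dependent term is $-\lambda t^3\mathcal RK_bP$. The $\lambda$-dependent part of $H_{\rm eff}$ is consequently

$$
-\lambda t^4P(K_a\mathcal RK_b+K_b\mathcal RK_a)P .
$$

This is nearest-neighbor exchange with amplitude $-2\lambda t^4$.

An exchange not included in $T$ has a monochromatic triangle nearby in its initial or final state. It satisfies (11) by the inequality $2|yz|\le t|y|^2+t^{-1}|z|^2$. The inessential terms of orders three and four also satisfy (11), once constants and $M$ are dropped.

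Finally, expand the local blocks in products of $s_i$ and spin raising and lowering operators. These products are linearly independent, so we may regroup them into the spin terms just found. Removing a redundant projector from such a product changes it only near sites that are not singly occupied. The change is again bounded by $Ct^{k-4}H_{0,X}$. ∎

### B. The threshold

#### 1. Explicit bounds

An allowed exchange reverses the like or unlike character of the ten bonds joining $i,j$ to other sites. Each affected triangle has exactly one like bond before and after the move, so $k_i+k_j=5$. Hence one site, say $i$, has type 3.

The two common neighbors of $i$ and $j$ are then like $i$. Thus $i$ is the middle of three consecutive unlike neighbors of $j$. This forces $j$ to have type 2m, and determines $i$ from $j$. We conclude that both sites are defects before and after the move, and that a configuration allows at most $\min(\mathcal N_{2m},3\mathcal N_3)$ moves. Bounding $T$ by its row sums gives

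$$
T\le\mathcal N_{2m},\qquad T\le3\mathcal N_3 . \tag{12}
$$

Since $W\ge c\,\mathcal N_3$, we have $\lambda_c>0$.

In admissible states the mean of $k_j$ is two, so $\mathcal N_3=\mathcal N_1+2\mathcal N_0$ in expectation. In (S) this yields

$$
\omega(W)\ge r\,\omega(\mathcal N_{2m})+(3r+2\kappa_-)\,\omega(\mathcal N_3)\ge\big(2r+\tfrac23\kappa_-\big)\,\omega(T),
$$

which is the lower bound in (8).

For the upper bound we use a fluctuating domain wall, in the spirit of Ref. [12]. Label sites by horizontal position $x$ and row $y$, and set

$$
s(x,y)=(-1)^y\operatorname{sgn}(x-x_y).
$$

Here $x_y$ is the midpoint of a horizontal bond, and the steps $x_{y+1}-x_y$ equal $\pm\frac12$. These configurations are admissible. A row between equal steps contains two sites of type 2m and costs $2r$ in (S). A row between unequal steps contains sites of types 1 and 3 with opposite spins, and costs $3r+\kappa$. All other sites have type 2p.

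Interchanging two unequal steps at distance two is a move of $T$. Group the steps into segments of length $4n$. In each segment, put the even steps and the odd steps independently into the positive, half-filled ground state of an open XX chain. Adjacent steps then differ with probability $1/2$. The expectation of $T$ per row is at least $2/\pi-o(1)$ as $n\to\infty$.

The wall returns to its initial position after each segment, so we can form a periodic array of well-separated walls. Averaging over translations and spin reversal gives a state allowed in (4). Thus $\lambda_c<\infty$ in both regimes. In (S) the cost per row is $(5r+\kappa)/2$, which proves (c).

#### 2. Above the threshold

Let $\lambda>\lambda_c$. Choose $\omega$ in (4) with $\omega(W-2\lambda T)=-e<0$.

Reserve a strip containing a fraction $1/\ell$ of the torus. Tile the rest with independent copies of $\omega$ restricted to $\ell\times\ell$ cells. Their total magnetization is $o(N)$ with probability tending to one. Measure it, and fill the strip with spins that cancel it. The measurement does not change the expectations of number-conserving terms.

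The seams and the strip cost at most $Ct^{-2}N/\ell$. Taking $\ell\ge t^{-3}$ shows that the ground energy of $\tilde H$ is at most $(-e+Ct+o(1))N$.

On the other hand, Lemma 1 and (12) give $\tilde H\ge-6\lambda\mathcal N_3-CtN$. The density of type 3 sites in the ground state of $\tilde H$ is therefore at least $e/(6\lambda)-Ct-o(1)$. Conjugation by $\mathcal U$ changes local probabilities by $O(t)$, and the ground state of $H$ is translation invariant. This proves (b).

#### 3. Below the threshold

Definition (4) concerns only energy densities of admissible states. To prove order we must also control arbitrarily dilute defects, including walls that end on monochromatic triangles.

**Lemma 2.** *For $0<\lambda_1<\lambda_c$ there are $J,\eta>0$ such that, on our sector and for all large $L$,*

$$
W-2\lambda_1T+J(F+H_0)\ge\eta D . \tag{13}
$$

*Proof.* We first work with spin configurations of arbitrary magnetization. Minimize $\omega(W-2\lambda_cT)$ over translation-invariant admissible states at given magnetization. The minimum is convex in the magnetization and vanishes at zero. Both signs of the magnetization occur, as the three-sublattice configurations show. A supporting line therefore gives an $h$ such that

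$$
\mathcal E=W-2\lambda_cT-hM
$$

has nonnegative energy density in every periodic admissible state. We use the identity $M=\frac14\sum_js_j(k_j-2)$, so that the local terms of $\mathcal E$ vanish at regular sites.

We claim that for every $\varepsilon>0$ there is $J$ with

$$
\mathcal E+JF\ge-2\varepsilon D . \tag{14}
$$

*Step 1: reduction to a classical problem.* Divide the lattice into $\ell\times\ell$ cells, with $\ell$ a large power of two. Freeze the spins within distance two of another cell, by omitting the exchanges that move them. Each $T_{ij}$ is bounded by the defect indicator of $i$. Averaged over the positions of the grid, the omitted terms are thus at most $CD/\ell\le\varepsilon D$.

The remaining Hamiltonian is a sum of cell terms, which are independent once the frozen spins are given. For a configuration $s$ and a cell $Q$, let $\Phi_Q(s)$ be the lowest eigenvalue of the cell term on the configurations reachable from $s$ by its moves. Let $\chi_Q=1$ if $Q$ contains a defect, in which case we call $Q$ *dirty*, and let $\chi_Q=0$ otherwise. Both functions are local, and $|\Phi_Q|\le C_\ell\chi_Q$.

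Since $\sum_Q\chi_Q\le D$, it suffices to find $J$ such that every configuration on every torus tiled by these cells satisfies

$$
\sum_Q(\Phi_Q+\varepsilon\chi_Q)+JF\ge0 . \tag{15}
$$

*Step 2: three bounds for admissible configurations.* In each case we take the product of the cell ground states and build from it a periodic admissible state.

(i) *The sum of $\Phi_Q$ over an $n\times n$ array of cells is at least $-C_\ell n$.* Split the array into two equilateral triangles and measure the spins on their sides. Reflect each triangle repeatedly in its sides to tile the plane. Every elementary triangle lies in one tile, so the result is admissible. The measurement and the seams change the energy per tile by at most $C_\ell n$.

(ii) *The same sum is nonnegative if no cell on the rim is dirty.* The rim then carries one pattern, so the array can be repeated periodically at no cost.

(iii) *Suppose a configuration is periodic under a nonzero cell translation, and its dirty cells lie in a strip parallel to that translation. Then the sum of $\Phi_Q$ per period is nonnegative.* Let the strip separate the patterns $g$ and $g'$. Its point reflection has the same energy and separates translates of $g'$ and $g$. Suitably translated, well-separated copies of these two walls can be alternated periodically.

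*Step 3: a limiting measure.* Suppose (15) fails for every $J$. Extend each counterexample periodically. Sum the point masses at its cell translates over one period, and divide by the number of dirty cells. This gives invariant measures $\nu_J$ with

$$
\nu_J(\chi_0)=1,\qquad \nu_J(\Phi_0)\le-\varepsilon,\qquad \nu_J(F_0)\le C_\ell/J,
$$

where the subscript $0$ refers to the cell at the origin.

The sets $\{\chi_Q=1\}$ are compact and open. A diagonal subsequence converges on all of them to an invariant measure $\nu$, possibly of infinite total mass. It is carried by admissible configurations, and satisfies $\nu(\chi_0)=1$ and $\nu(\Phi_0)<0$.

We obtain a contradiction by splitting $\nu$ into invariant parts, on each of which $\Phi_0$ has a nonnegative integral. We use mass transport [13]: if each dirty cell sends at most unit mass by a translation-covariant rule, then almost everywhere no cell receives infinite mass.

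*Step 4: isolated clusters and walls.* Suppose some row of cells has a leftmost dirty cell. For a fixed integer $k$, let each dirty cell send its mass to the leftmost dirty cell $k$ rows above it, if there is one. Letting $k$ range over $\mathbb Z$ shows that every row has finitely many dirty cells.

Next send all mass to the leftmost dirty cell of the highest, or of the lowest, dirty row. This shows that either there are finitely many dirty cells, or the dirty rows are unbounded in both directions. The first case contributes nonnegatively, by (ii) and invariance.

In the second case, restrict $\nu$ to the configurations in which cell $0$ is the leftmost dirty cell of its row. This finite measure is preserved by the shift to the next dirty row. Its integral of the row sum of $\Phi_Q$ is the contribution to $\nu(\Phi_0)$.

If that integral were negative, the ergodic theorem would give configurations whose sums over successive rows tend to $-\infty$. The contents of three consecutive rows take only countably many values, so by Poincaré recurrence they recur infinitely often, up to translation. Some slab between two identical triples of rows would then have a negative sum. Repeating this slab contradicts (iii).

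The same argument applies if some column has a lowest dirty cell.

*Step 5: all other configurations.* Now every dirty cell has a dirty predecessor in its row and in its column. Let $d$ be the distance from cell $0$ to its predecessor in one of these directions. On this part of $\nu$, the event that a given segment of $n$ cells contains a dirty cell has measure

$$
\int\chi_0\min(d,n)\,d\nu=o(n)
$$

by dominated convergence. Apply (i) when the rim of an $n\times n$ array contains a dirty cell, and (ii) otherwise. This gives $n^2\int\Phi_0\,d\nu\ge-C_\ell\, n\,o(n)$. The last contribution is therefore nonnegative too, which proves (15) and (14).

*Step 6: conclusion.* Multiply (14) by $\lambda_1/\lambda_c$ and add $(1-\lambda_1/\lambda_c)(W+F)$. By (5), a small enough $\varepsilon$ gives

$$
W-2\lambda_1T-h'M+J'F\ge\eta D .
$$

Return to the bosonic sector, and fix the sites that are not singly occupied together with their contents. These are conserved by $T$. Replacing them by $A$ spins changes $W,F,D,M$ by at most $CH_0$, and can only add allowed exchanges. Since $T$ has nonnegative entries, it suffices to test nonnegative wave functions. Using $M=0$ gives (13). ∎

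### C. Long-range order

Fix $\lambda_1\in(\lambda_0,\lambda_c)$ and put $\theta=\lambda_1/\lambda_0>1$. For small $t$, after reducing $\eta$, Lemma 2 gives

$$
H_{\rm cl}-2\lambda_1T\ge\eta(D+G). \tag{16}
$$

#### 1. Contour estimate

Expand $Z(\beta)=\operatorname{Tr}e^{-\beta\tilde H}$ around $H_{\rm cl}$, for $\beta=L$ and $\beta=2L$. The terms are periodic histories of configurations, with vertices $2\lambda T_{ij}$ and $-v_x$.

As in Refs. [10,14], we use large blocks. Each has $\ell\times\ell$ sites and duration $\ell$, where $\ell$ is a power of two much larger than all ranges and periods. The blocks form a three-dimensional torus $\mathbb T$ with shortest side $m=L/\ell$.

A block is *active* if it contains a defect or a vertex. An inactive block carries one pattern, and touching inactive blocks carry the same one. A *contour* $Y$ is a connected component of the closed active blocks, labeled by the adjacent patterns. It is *local* if its diameter is less than $m/4$. The union of the other contours is called the *network*.

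The energy vanishes in inactive blocks, so the weights factorize over the local contours and the network. The weight $\rho(Y)$ is the sum over histories in which $Y$ stands alone, with its complement filled by the labeled patterns.

The particle-number constraint respects this factorization. The history of a single local contour equals a pattern at some time, and therefore has $N_a=N_b=N/2$ at all times. The constraint restricts only the network.

**Lemma 3.** *Given $\tau$, one can choose $\ell$ so that the following holds for small $t$ and large $L$. For every local contour or network $Y$, the absolute weights of its histories sum to at most $e^{-\tau|Y|}$.*

*Proof.* If a history has $n_T$ exchange vertices and $n_v$ other vertices, multiply its absolute weight by

$$
\Theta=\theta^{\,n_T}\,t^{-n_v/2}\exp\Big(\eta\int D\Big),
$$

where the integral is over imaginary time.

For a fixed initial configuration, the resulting sum is bounded by a diagonal element of a time-ordered exponential. If $X$ is the current spatial section of $Y$, its generator satisfies

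$$
H_{\rm cl}-\eta D-2\lambda_1T-t^{-1/2}\sum_{x\in X}|v_x|\;\ge\;-Ct^{1/2}|X|
$$

by (11) and (16).

Start in a time layer containing at most $|Y|/m$ active blocks. Their $n\le\ell^2|Y|/m$ sites hold exactly $n$ particles. The number of initial configurations is thus at most $8^n$, which is at most $2^{|Y|}$ for large $L$. The sum including $\Theta$ is therefore at most $(2e^{Ct^{1/2}\ell^3})^{|Y|}$.

It remains to bound $\Theta$ from below. Take an active block whose $3\times3\times3$ neighborhood contains no $v$ vertex. The block contains a defect, which we follow forward in time. If an exchange removes it, that exchange leaves another defect within distance two, and we follow the new one. Within the neighborhood we either encounter $\ell/4$ exchanges or follow defects for a time $\ell$.

Each block belongs to 27 neighborhoods, so

$$
\Theta\ge\min\big(\theta^{\ell/4},\,e^{\eta\ell},\,t^{-1/2}\big)^{|Y|/27}.
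$$

Choose $\ell$ large and then $t$ small. ∎

#### 2. Summation over contours

We use Zahradník's truncation method, extended to signed weights by Borgs and Imbrie [15], and include the argument in the form needed here.

For a local contour, let $\bar Y=Y\cup\operatorname{Int}Y$. Let $Z_g(\Lambda)$ sum over matching families of local contours with outer label $g$, such that no $\bar Y$ touches the complement of $\Lambda$. Let $|\partial\Lambda|$ count boundary faces. For $Y$ with outer label $g$, put

$$
z(Y)=\rho(Y)\prod_{g'}\frac{Z_{g'}(\operatorname{Int}_{g'}Y)}{Z_g(\operatorname{Int}_{g'}Y)},
$$

where $\operatorname{Int}_{g'}Y$ is the part of the interior labeled $g'$. When the denominators are nonzero, $Z_g$ is the partition function of nontouching polymers with activities $z$.

*Truncate* $z(Y)$ to zero unless it is defined and $|z(Y)|\le e^{-(\tau-13)|Y|}$. Call the resulting partition function $Z_g'$.

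At most $C^k$ contours of size $k$ touch or enclose a given block. For large $\tau$, the Kotecký-Preiss theorem [16] therefore expresses $\ln Z'_g$ as an absolutely convergent sum over clusters. The clusters of total size at least $k$ that touch or enclose a given block contribute at most $e^{-\tau k/2}$. In particular,

$$
\big|\ln Z_g'(\Lambda)+f_g|\Lambda|\big|\le|\partial\Lambda|,\qquad f_g=-|\mathbb T|^{-1}\ln Z_g'(\mathbb T),\qquad |f_g|\le\tfrac12 . \tag{17}
$$

The values of $f_g$ on our two tori differ by $O(e^{-cm})$.

Put $f=\min_gf_g$ and $\Delta_g=f_g-f$. Call a contour with outer label $g$ *small* if $\Delta_g\operatorname{diam}Y\le1$, and *large* otherwise. We prove by induction on $|\Lambda|$ that the small contours in $\Lambda$ are not truncated, and that

$$
|Z_g(\Lambda)|\le e^{-f|\Lambda|+|\partial\Lambda|}. \tag{18}
$$

Inside a small contour, induction gives $Z_g=Z_g'$. By (17) and (18), the product of ratios in $z(Y)$ is at most $e^{\Delta_g|\operatorname{Int}Y|+12|Y|}$. Since $|\bar Y|\le|Y|\operatorname{diam}Y$, this is at most $e^{13|Y|}$, and $Y$ is not truncated.

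If $\Delta_g=0$, this already gives (18). Otherwise fix the large external contours $Y_1,Y_2,\dots$, and let $E=\Lambda\setminus\bigcup_k\bar Y_k$. The other external contours form a gas of small polymers in $E$. Its free energy differs from $f_g$ by at most $e^{-\tau/(2\Delta_g)}\le\Delta_g/2$. Applying induction to the interiors gives

$$
|Z_g(\Lambda)|\le e^{-f|\Lambda|+|\partial\Lambda|}\sum_{\{Y_k\}}e^{-\Delta_g|E|/2}\prod_ke^{-(\tau-7)|Y_k|}. \tag{19}
$$

The last sum is at most one, even if $\Delta_g/2$ is replaced by $\Delta_g/4$ and $\tau-7$ by $\tau-8$. To see this, extend it to all families of large contours with disjoint $\bar Y_k\subset\Lambda$. A chosen block lies either in $E$ or in one $\bar Y_k$. The weights of these alternatives add up to at most

$$
e^{-\Delta_g/4}+e^{-\tau/(2\Delta_g)}\le1 .
$$

Remove the block or that $\bar Y_k$, and iterate. This proves (18).

On the torus, the unused factors in (19) are at most $e^{-|\mathbb T|/(4m)}$ whenever $\Delta_gm>1$. If instead $\Delta_gm\le1$, all local contours are small, and $Z_g(\mathbb T)=e^{-f_g|\mathbb T|}>0$. Networks contribute $o(1)e^{-f|\mathbb T|}$ by Lemma 3 and (18), because each component has at least $m/4$ blocks. Hence

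$$
1-o(1)\le e^{f|\mathbb T|}Z(\beta)\le12+o(1). \tag{20}
$$

Now insert $1-\Pi_{ij}$ into the trace at $\beta=L$, and mark the two blocks containing $i$ and $j$ at the insertion time. Fix the family $\Gamma$ consisting of the network and of all local contours for which $\bar Y$ contains or touches a marked block. If $\Gamma$ is empty, the history does not contribute.

Sum the other contours by (18), in the complement of $\Gamma$ and the marked blocks. This gives, uniformly in $i$ and $j$,

$$
\operatorname{Tr}\big[(1-\Pi_{ij})e^{-L\tilde H}\big]\le Ce^{-fm^3}\sum_{\Gamma\ne\emptyset}e^{-(\tau-7)|\Gamma|}\le\big(Ce^{-\tau}+o(1)\big)e^{-fm^3}.
$$

By (20), the ground energy $\tilde E_0$ satisfies

$$
e^{-L\tilde E_0}\ge \frac{Z(2L)}{Z(L)}\ge\frac{e^{-fm^3}}{13}
$$

for large $L$. Every eigenstate contributes nonnegatively to the trace. The expectation of $1-\Pi_{ij}$ in the ground state of $\tilde H$ is therefore at most $Ce^{-\tau}+o(1)$. Since $\|\mathcal U^\dagger\Pi_{ij}\mathcal U-\Pi_{ij}\|\le Ct$, this proves (6).

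### D. Charge-density wave on top of the SDW

Let $\psi$ be the ground state of $\tilde H$. Using a pattern as a trial state gives $\tilde E_0\le CtN$, while (11) and (16) give $\tilde H\ge cG-CtN$. By periodicity, $\langle\psi|H_{0,X}|\psi\rangle\le Ct^5$ for every set $X$ of bounded size. Consequently,

$$
\|(n_i-1)\psi\|+\|(1-P_X)\psi\|\le Ct^{5/2}. \tag{21}
$$

The gates have finite generators, so

$$
\mathcal U^\dagger s_i\,\mathcal U=s_i+O(t),\qquad \mathcal U^\dagger(n_i-1)\,\mathcal U=n_i-1+B_i ,
$$

where $B_i$ has a bounded support $X$ and $\|B_i\|\le Ct$.

Since $(n_i-1)P_X=0$, the leading term of $P_XB_iP_X$ is determined by the first-order wave function. Each $AB$ bond moves density $t^2$ from $A$ to $B$, and the two contributions of an $AA$ bond cancel. Thus

$$
P_XB_iP_X=-\frac{t^2}{2}\sum_{j\sim i}(s_i-s_j)\,P_X+O(t^3). \tag{22}
$$

A regular site has four unlike neighbors, so there the leading term is $-4t^2s_i$.

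Take $i,j$ far enough apart that the transformed observables have disjoint supports. By (21), replacing each transformed density by (22) causes an error $O(t^{5/2})$ in the mixed correlation and $O(t^{9/2})$ in the density correlation. By (6), the two sites carry a common pattern with probability tending to one. Lattice symmetry and (6) make the patterns asymptotically equiprobable. This proves (7) and completes the proof of the theorem. ∎

Equation (22) agrees with the two-site estimate of Ref. [4]. The Ginzburg-Landau argument there suggests that a stripe SDW must reach a critical strength to induce a CDW. That argument assumes spin-reversal symmetry, which is absent for $t_a\ne t_b$. Equation (22) exhibits the resulting linear coupling between spin and density.

## IV. Conclusion

We have proved long-range stripe SDW and CDW order for a triangular Bose-Bose mixture with two mobile, soft-core species. In the strong-coupling limit the order is saturated for $t_bU^2/t_a^3<\lambda_c$, and a finite density of defects appears above this value. Finite intra-species repulsion also produces a twelvefold degenerate zigzag SDW for $2.05\le V_a/U<(\sqrt{37}-1)/2$.

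We have not evaluated $\lambda_c$ in closed form, and the proof gives no practical estimate of how small $t_a/U$ must be. Above $\lambda_c$ we do not identify the phase or exclude residual stripe order. Whether the defects first form an array of fluctuating walls, or lead directly to three-sublattice order, remains open.
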